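\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\tZ}{\tilde Z}

\begin{document}
\sloppy
\title{Necessary and sufficient conditions for bottlenecks in\\ intermediately subcritical branching processes\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditioned on long survival, an intermediately subcritical branching process in random environment is small at the running minima of its associated random walk and follows the exponential of the reflected walk in between. Afanasyev, B\"oinghoff, Kersting and Vatutin proved this for non-lattice walks in a stable domain of attraction and offspring laws of finite variance. We give a necessary and sufficient condition for each of the two statements. No regularity of the walk is required, and the observation times may lie anywhere away from the two ends. If the tilted walk has finite variance, both conditions reduce to $\mathbb E[Z_1(\log^+Z_1)^2]<\infty$. In general they differ.
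\end{abstract}

\section{Introduction and main results}

Let $Q$ be a random probability measure on $\mathbb N_0$ whose mean $m(Q)$ is a.s. positive and finite, and let $\Pi=(Q_1,Q_2,\ldots)$ consist of independent copies of $Q$. A \emph{branching process in the random environment} $\Pi$ starts from $Z_0=1$, and given $\Pi$ the individuals of generation $n-1$ have independent offspring numbers with distribution $Q_n$. We write $Z_n$ for the size of generation $n$, $\mathbb P$ for the underlying probability, and $\Pi_n=(Q_1,\ldots,Q_n)$.

The \emph{associated random walk} $S$ starts at $0$ and has the increments $X_n=\log m(Q_n)$, which are copies of $X=\log m(Q)$. Thus $\mathbb E[Z_n\mid\Pi]=e^{S_n}$. Put
\[ \tau_n=\min\{k\le n: S_k=\min(S_0,\ldots,S_n)\},\qquad R_n=S_n-S_{\tau_n},\qquad \Theta_n=Z_ne^{-R_n}. \]
Subcritical processes fall into a weak, an intermediate and a strong regime, according to the sign of $\mathbb E[Xe^X]$. Our only standing assumption is that we are in the intermediate one.

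\paragraph{Assumption A.} \emph{$\mathbb E[Xe^X]=0$ and $\mathbb P(X=0)<1$.}

\medskip\noindent
Let $\gamma=\mathbb E[e^X]$, and let $\bP$ be the measure under which the $Q_n$ are i.i.d. with the tilted law $\gamma^{-1}e^X\,d\mathbb P$. Then
\[ \bE[X]=0,\qquad \bE[e^{-X}]=\gamma^{-1}<\infty . \]

The main result of Afanasyev, B\"oinghoff, Kersting and Vatutin \cite[Theorem 1.4]{abkv} describes the process given $Z_n>0$ at times $nt_1<\cdots<nt_r$, $0<t_i<1$ (integer parts are omitted). It has two assertions. The sizes $Z_{\tau_{nt_i}}$ have limits in $\mathbb N$, and the ratios $\Theta_{nt_i}$ have limits in $(0,\infty)$. In both cases the limits coincide for times which share their running minimum and are i.i.d. otherwise. The hypotheses are that under $\bP$ the law of $X$ is non-lattice and attracted to a stable law of index $\alpha\in(1,2]$, and that for some $a\in\mathbb N$ and $\varepsilon>0$
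\begin{equation}\label{old}
\bE[(\log^+\zeta(a))^{\alpha+\varepsilon}]<\infty,\qquad\text{where } \zeta(a)=m(Q)^{-2}\sum_{y\ge a}y^2Q(y).
\end{equation}
A partial result had been obtained by Afanasyev \cite{af01}. Under the same hypotheses B\"oinghoff and Kersting \cite{bk} added a functional limit theorem for $\log Z_{nt}$, and Dyakonova \cite{dy} treated a single time of order $o(n)$, for absolutely continuous $X$. A related limit theorem for unconditioned critical processes with immigration is due to Afanasyev \cite{af20}.

Here we determine exactly when each of the two assertions is true. Let $\xi$ be the size-biased offspring number, $\bP(\xi=y\mid Q)=yQ(y)/m(Q)$, and put
\[ Y=\log^+\frac{\xi}{m(Q)},\qquad \kappa(x)=\frac{x}{\bE[X^+\min(X^+,x)]}\quad(x>0),\qquad \kappa(0)=\frac1{\bE[X^+]} . \]
The function $\kappa$ increases and $\kappa(x)/x$ decreases. Hence $\kappa$ is subadditive and $\kappa(x)=O(1+x)$.

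\paragraph{Condition B1.} $\bE[Y\kappa(Y)]<\infty$.

\paragraph{Condition B2.} $\bE[(Y+X^+)\kappa(Y)]<\infty$.

\begin{theorem}\label{criteria}
Assume A, and let $N=N(n)$ satisfy $N\to\infty$ and $n-N\to\infty$. Conditioned on $Z_n>0$ the following holds as $n\to\infty$.
\begin{enumerate}[(i)]
\item If B1 holds, then $Z_{\tau_N}$ converges in distribution to a random variable with values in $\mathbb N$. If B1 fails, then $Z_{\tau_N}\to\infty$ in probability.
\item If B2 holds, then $\Theta_N$ converges in distribution to a random variable with values in $(0,\infty)$. If B2 fails, then $\mathbb P(c^{-1}\le\Theta_N\le c\mid Z_n>0)\to0$ for every $c>1$.
\end{enumerate}
\end{theorem}

If $\bE[X^2]<\infty$, then $\kappa(x)$ is of order $1+x$. Since $|Y-\log\xi|\le|X|$, both conditions are then equivalent to
\[ \mathbb E[Z_1(\log^+Z_1)^2]<\infty . \]
In particular the offspring laws may have infinite variance, which \eqref{old} excludes.

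The hypotheses of \cite{abkv} always imply B2. Indeed, on $\{\xi<a\}$ we have $Y\le\log a+X^-$, while $\bP(\xi\ge a,Y>y\mid Q)\le\zeta(a)e^{-y}$. So \eqref{old} gives $\bE[Y^{\alpha+\varepsilon}]<\infty$. Also $\kappa(x)=O(x^{\alpha-1+\delta})$ and $\bE|X|^{\alpha-\delta}<\infty$ for small $\delta>0$, and H\"older's inequality yields B2.

The two conditions are different. Let $\bP(X>x)\sim x^{-\alpha}$ with $1<\alpha<2$, so that $\kappa(x)$ is of order $x^{\alpha-1}$. Let $Q$ have mean $e^X$ and be carried by the two points $0$ and $\lceil\exp(X+X^+/\log(e+X^+))\rceil$. Then $Y=X^+/\log(e+X^+)+X^-+O(1)$, so B1 holds and B2 fails. This process has bottlenecks, but $e^{R_N}$ underestimates its size between them.

The next theorem gives the joint behavior. We call integer sequences $0=n_0<n_1<\cdots<n_r<n_{r+1}=n$ \emph{admissible} if $r$ is fixed and all the gaps $n_{i+1}-n_i$ tend to infinity with $n$. A general walk has no scaling limit, so we describe the pattern of common bottlenecks by the walk itself:
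\[ \mu_n(i)=\min\{j\ge1:\tau_{n_j}=\tau_{n_i}\},\qquad \Sigma_n=(\tau_{n_i},S_{\tau_{n_i}},S_{n_i})_{1\le i\le r}. \]

\begin{theorem}\label{joint}
Assume A and B1. There are i.i.d. pairs $(V_j,W_j)$ with values in $\mathbb N\times(0,\infty]$, taken independent of $(\Pi,Z)$, with the following property. For all admissible times, all continuous $\varphi:[0,\infty]^{2r}\to\mathbb R$ and all measurable $\psi_n$ with $|\psi_n|\le1$,
\[ \mathbb E\Big[\psi_n(\Sigma_n)\Big(\varphi\big((Z_{\tau_{n_i}},\Theta_{n_i})_{i\le r}\big)-\varphi\big((V_{\mu_n(i)},W_{\mu_n(i)})_{i\le r}\big)\Big)\ \Big|\ Z_n>0\Big]\to0 . \]
If B2 fails, then $W_1=\infty$ a.s. If B2 holds, then $W_1<\infty$ a.s., and for $N$ as in Theorem \ref{criteria} and any $k_n\to\infty$
\[ \max_{\tau_N+k_n\le j\le N}|\Theta_j-\Theta_N|\to0\quad\text{in probability, given }Z_n>0 . \]
\end{theorem}

The law of $(V_1,W_1)$ is constructed in Lemma \ref{limit}. It does not depend on the times, so the initial, middle and final stages of the evolution all show the same limits.

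In the stable case we recover the formulation of \cite{abkv}, together with the functional limit theorem of \cite{bk}. Suppose that under $\bP$ the sequence $S_n/a_n$ converges in distribution to a nondegenerate stable law of index $\alpha\in(1,2]$. The lattice case is allowed. By Doney's theorem on convergence to the meander \cite{do} and time reversal (see \cite[Section 2.3]{abkv}),
\begin{equation}\label{doney}
(S_{nt}/a_n)_{0\le t\le1}\ \text{ under }\bP(\,\cdot\mid\tau_n=n)\ \text{ converges in distribution to } L^*
\end{equation}
in the Skorohod space $D[0,1]$. Here $L^*$ is the stable process conditioned to take its minimum at time $1$. It is a.s. continuous at time $1$.

\begin{theorem}\label{stable}
In this situation assume A and B1. Let $0<t_1<\cdots<t_r<1$ and $\mu(i)=\min\{j:\inf_{t\le t_j}L^*_t=\inf_{t\le t_i}L^*_t\}$. Then, given $Z_n>0$,
\[ \Big(\Big(\frac{S_{nt}}{a_n}\Big)_t,\Big(\frac{\log Z_{nt}}{a_n}\Big)_t,(Z_{\tau_{nt_i}},\Theta_{nt_i})_{i}\Big)\stackrel d\to
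\Big(L^*,\big(L^*_t-\inf_{s\le t}L^*_s\big)_t,(V_{\mu(i)},W_{\mu(i)})_{i}\Big) \]
in $D[0,1]^2\times[0,\infty]^{2r}$, where the pairs $(V_j,W_j)$ are independent of $L^*$.
\end{theorem}

Thus the first assertion of \cite[Theorem 1.4]{abkv} holds if and only if B1 holds, and the second if and only if B2 holds. We do not decide whether $\Theta_N$ escapes to $0$ or to $\infty$ when B1 fails, and we do not claim that B1 is necessary for the convergence of $\log Z_{nt}/a_n$.

In \cite{abkv} the condition $Z_n>0$ is replaced by a condition on the walk. We cannot rely on such a comparison when B1 fails. Instead we show, with no moment assumption, that finite pieces can be inserted into the conditioned environment at asymptotically no cost. This identifies the environment around each running minimum, and B1 and B2 then appear as convergence criteria for two series. Insertion arguments of this type go back to the ratio limit theorems of Kesten \cite{ke} and of Kingman and Orey \cite{ko}. We also borrow from Bertoin and Doney \cite{bd} the idea of turning a lower bound into a limit by comparing total masses. The other ingredients are Tanaka's construction of conditioned walks \cite{ta} and the size-biased trees of Lyons, Pemantle and Peres \cite{lpp}.

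Section 2 contains the results on random walks, and Section 3 those on trees with stem. The insertion argument is carried out in Section 4. The three theorems are proved in Section 5.

\section{Results on random walks}

From now on Assumption A is in force. The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\paragraph{2.1 Blocks and windows}
A \emph{word} is a finite, possibly empty sequence $w=(q_1,\ldots,q_l)$ of offspring distributions. It has a length $|w|=l$, a walk $S_0=0,\ldots,S_l$, a total increment $S(w)=S_l$ and a first minimum time $\tau(w)$. We write $\bP(dw)$ for the measure on words whose restriction to length $l$ is the law of $\Pi_l$ under $\bP$.

A nonempty word is a \emph{descending block} if $S_l<0$ and $S_j\ge0$ for $0<j<l$. It is an \emph{ascending block} if $S_l\ge0$ and $S_j>S_l$ for $0<j<l$. Since $S$ oscillates, $\bP(dw)$ is a probability measure on each of the two classes. The first is the law of the environment up to the first strict descending ladder epoch. The second is the time reversal of the environment up to the first weak ascending ladder epoch.

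A word is a concatenation of descending blocks if and only if $\tau(w)=|w|$, and the cuts are then its strict descending ladder epochs. It is a concatenation of ascending blocks if and only if $\tau(w)=0$, and the cuts are then the times $j$ with $S_j\le S_i$ for all $i\ge j$. So every word splits uniquely into descending blocks followed by ascending blocks, and the two parts meet at $\tau(w)$. This is the combinatorial form of the Wiener--Hopf factorization.

The \emph{$(k,k')$-window} of a word consists of its last $k$ descending and its first $k'$ ascending blocks, if there are that many. Let $\lambda_{k,k'}$ be the law of the concatenation of $k$ descending and $k'$ ascending independent blocks. Deleting the window $b$ leaves a word $w$, from which the original is recovered by inserting $b$ at $\tau(w)$, and every pair $(b,w)$ arises in this way. Hence, for the word $\Pi_m$,
\begin{equation}\label{window}
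\bP(\text{the window exists and lies in }db,\ \text{the rest lies in }dw)=\lambda_{k,k'}(db)\,\bP(dw)\,1_{\{|b|+|w|=m\}} .
\end{equation}

The heights of the two kinds of blocks have the renewal measures
\[ u(dx)=\sum_{l\ge0}\bP(-S_l\in dx,\tau_l=l),\qquad v(dx)=\sum_{l\ge0}\bP(S_l\in dx,\tau_l=0). \]
Both give bounded mass to intervals of length one. Let $u(x)=u([0,x])$, $v(x)=v([0,x])$ and $v(x-)=v([0,x))$, with the value $0$ for $x<0$.

\begin{lemma}\label{renewal}
There is an $h>0$ with $u((x,x+h])\ge\frac12$ for all $x\ge0$. Moreover $u(x)\asymp1+x$ and $v(x)\asymp\kappa(x)$ for $x\ge0$.
\end{lemma}

\begin{proof}
The drop $H^-$ of a descending block satisfies $\bP(H^->y)=\int v(dx)\bP(X<-x-y)\le Ce^{-y}$. So the overshoots of the corresponding renewal process are uniformly tight, which gives the claims on $u$.

An ascending block is one letter followed by a concatenation of descending blocks, with nonnegative total increment. Its height $H^+$ therefore satisfies $\bP(H^+>y)=\bE[u([0,X-y))]\asymp\bE[1+X-y;X>y]$ for $y\ge0$. Integrating, we get for $x\ge1$
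\[ \bE[H^+\wedge x]\asymp\bE[(1+X^+)(X^+\wedge x)]\asymp x/\kappa(x). \]
Wald's identity for the truncated heights gives $x\le v(x)\bE[H^+\wedge x]\le2x$ (Erickson's bound \cite{er}). On $[0,1]$ both $v$ and $\kappa$ are of order one.
\end{proof}

\paragraph{2.2 Some estimates}
Put
\[ s_n=\bP(\tau_n=n),\qquad \bar p_n=\bE[e^{-R_n}],\qquad d\bar\bP_n=\bar p_n^{-1}e^{-R_n}\,d\bP . \]
By time reversal $s_n=\bP(S_1<0,\ldots,S_n<0)$, so $s_n$ decreases.

\begin{lemma}\label{estimates}
\begin{enumerate}[(i)]
\item We have $\bar p_n\asymp s_n$ and $\sum_{j<n}\bar p_j\le Cn\bar p_n$. For $0<\delta<1$ there is a $C_\delta$ with $\bar p_j\le C_\delta\bar p_n$ whenever $\delta n\le j\le n$.
\item $\lim_{\delta\to0}\limsup_n\bP(\tau_n\le\delta n)=0$.
\item Under $\bar\bP_n$ the word $(Q_{\tau_n+1},\ldots,Q_n)$ has tight length and tight increments, and the $(k,0)$-window of $\Pi_n$ converges to $\lambda_{k,0}$ in total variation.
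\end{enumerate}
\end{lemma}

\begin{proof}
We first show $\inf_{n\ge1}\bP(S_n<0)>0$. Let $f(y)=e^{-y}-1+y$ and $\chi(t)=\bE[f(tX)]=\bE[e^{-tX}]-1$. We have $f(2y)\le4f(y)$ for $y\ge0$, and $\bE[f(tX);X<0]\asymp t^2$ for $0<t\le\frac12$. Hence $\chi(2t)\le C\chi(t)$ for $t\le\frac14$. For large $n$ choose $t\le\frac14$ with $n\chi(t)=1$. Then $\bE[e^{-tS_n}]\ge2$ and $\bE[e^{-2tS_n}]\le e^C$, and the Paley--Zygmund inequality gives $\bP(S_n<0)\ge e^{-C}$.

Let $e_l=\bE[e^{-S_l};\tau_l=0]$ and $\bar s_n=s_0+\cdots+s_n$. Differentiating the Sparre Andersen and Spitzer--Baxter identities \cite[XII.7, XVIII.3]{fe} gives
\[ ns_n=\sum_{k=1}^n\bP(S_k<0)s_{n-k}\ge c\,\bar s_{n-1},\qquad le_l=\sum_{k=1}^l\bE[e^{-S_k};S_k\ge0]\,e_{l-k}. \]
The first relation implies $s_n\ge c\delta s_{\lfloor\delta n\rfloor}$. The second implies $le_l\to0$, because $\sum_le_l=\int e^{-x}v(dx)<\infty$ and $\bE[e^{-S_k};S_k\ge0]\to0$. Therefore
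\[ \bE[e^{-R_n};n-\tau_n\ge a]=\sum_{l=a}^ns_{n-l}e_l\le s_{\lfloor n/2\rfloor}\sum_{l\ge a}e_l+\bar s_{n-1}\max_{l>n/2}e_l\le Cs_n\Big(\sum_{l\ge a}e_l+o(1)\Big). \]
Together with $\bar p_n\ge s_n$ this proves (i) and the tightness of $n-\tau_n$ under $\bar\bP_n$.

On $\{n-\tau_n=l\}$ the last $l$ letters have a law at most $C\bP(dw)$. Given these letters, $\Pi_{n-l}$ has the law $\bP(\,\cdot\mid\tau_{n-l}=n-l)$. Given $\tau_j=j$, the $(k,0)$-window of $\Pi_j$ has the law $\lambda_{k,0}(db)s_{j-|b|}/s_j\ge\lambda_{k,0}(db)$ on $\{|b|\le j\}$. This proves (iii).

Finally let $m=\lceil n/2\rceil$ and $\delta\le\frac12$. From $\bP(\tau_n=j)=s_j\bP(\tau_{n-j}=0)$ we get
\[ \bP(\tau_n\le\delta n)\le\bar s_{\lfloor\delta n\rfloor}\bP(\tau_m=0)\le\bar s_{\lfloor\delta n\rfloor}/\bar s_m . \]
Now (ii) follows from $\bar s_j\ge(1+c/j)\bar s_{j-1}$.
\end{proof}

\paragraph{2.3 The environment seen from a minimum}
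Under the measure $\bP^*$ let $(Q_j)_{j\ge1}$ be a concatenation of independent ascending blocks, and let $(Q_j)_{j\le0}$ be an independent concatenation of independent descending blocks, extending to the left. Put $S_0=0$ and $S_j-S_{j-1}=X_j$ for $j\in\mathbb Z$. Then $S_j\ge0$, and $S_j\to\infty$ as $|j|\to\infty$. Given the environment let the $\xi_j$ be independent, with $\xi_j$ size-biased from $Q_j$. Put $\omega_j=(Q_j,\xi_j)$ and $Y_j=\log^+(\xi_j/m(Q_j))$.

For $l\ge1$ the two halves have the laws
\begin{equation}\label{tanaka}
\begin{aligned}
\bP^*((Q_1,\ldots,Q_l)\in dw)&=u(S(w))\,1_{\{\tau(w)=0\}}\,\bP(dw),\\
\bP^*((Q_{1-l},\ldots,Q_0)\in dw)&=v([0,-S(w)))\,1_{\{\tau(w)=l\}}\,\bP(dw).
\end{aligned}
\end{equation}
Indeed, the words which complete the block containing $Q_l$ are exactly the concatenations of descending blocks with total drop at most $S(w)$. Those which complete the block containing $Q_{1-l}$ to the left are the concatenations of ascending blocks with total height less than $-S(w)$. This is Tanaka's construction \cite{ta} of the conditioned walks. With $\omega=(Q,\xi)$ it follows for $f\ge0$ that
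\begin{equation}\label{occupation}
\begin{aligned}
\bE^*\sum_{j\ge1}f(\omega_j,S_{j-1})&=\bE\int v(dx)\,f(\omega,x)\,u(x+X),\\
\bE^*\sum_{j\le0}f(\omega_j,S_{j-1})&=\bE\int u(dx)\,f(\omega,x-X)\,v((x-X)-).
\end{aligned}
\end{equation}

For walks of finite variance, an integral test similar to the next lemma was used by Chen \cite{ch} for branching random walks.

\begin{lemma}\label{series}
The following holds $\bP^*$-a.s.
\begin{enumerate}[(i)]
\item If B1 holds, then $\sum_{j\le0}\xi_je^{-S_j}<\infty$. Otherwise $\sup_{j\le0}\xi_je^{-S_j}=\infty$.
\item If B2 holds, then $\sum_{j\ge1}\xi_je^{-S_j}<\infty$. If B1 holds and B2 fails, then $\sup_{j\ge1}\xi_je^{-S_j}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\xi_je^{-S_j}\le e^{Y_j-S_{j-1}}$, with equality if $Y_j>0$. By \eqref{occupation} and Lemma \ref{renewal},
\begin{align*}
\bE^*\sum_{j\le0}1\wedge e^{Y_j-S_{j-1}}&\le C\,\bE\sum_{i\ge0}\kappa(i+1)(1\wedge e^{Y-i})\le C\,\bE[(1+Y)\kappa(Y)],\\
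\bE^*\sum_{j\ge1}1\wedge e^{Y_j-S_{j-1}}&\le \bE[v(Y)u(Y+X^+)]+C\,\bE[1+Y+X^+]\\
&\le C\,\bE[(1+Y+X^+)\kappa(Y)].
\end{align*}
This gives the two convergence statements.

For divergence we use second moments. Let $D$ be an event concerning $\omega$, and let $E=\{(\omega,y):\omega\in D,\ 0\le2y<Y\}$. Let $\mathcal N$ count the indices $j$ on the side under consideration with $(\omega_j,S_{j-1})\in E$. For $z\ge0$ let $I(z)$ be the right-hand side of the relevant line of \eqref{occupation}, with $f=1_E$ and with $x$ replaced by $z+x$ in the integrand. Then $\bE^*\mathcal N=I(0)$.

For a pair of indices, factorize the word between them into descending and ascending blocks. By \eqref{tanaka} the expected number of pairs on the right side is
\[ \bE\int v(dx)\,1_E(\omega,x)\int_{[0,x+X]}u(dy)\,I(x+X-y), \]
and on the left side it is
\[ \bE\int u(dx)\,1_E(\omega,x-X)\int_{[0,x-X)}v(dy)\,I(x-X-y). \]
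In both cases $\bE^*[\mathcal N^2]\le I(0)+2I(0)\sup_zI(z)$.

On the left side take $D=\{8(X^-+h)\le Y\le a\}$. Then
\[ \sup_zI(z)\le C\,\bE[Y\kappa(Y);D],\qquad I(0)\ge c\,\bE[Y\kappa(Y);D], \]
where for the lower bound we integrate over $Y/4<x-X<Y/2$. If B1 fails, these quantities tend to infinity with $a$, because $\bE[(X^-)^2]<\infty$.

On the right side take $D=\{0<Y\le X\le a\}$. Then
\[ \sup_zI(z)\le\bE[v(Y)u(2X);D],\qquad I(0)\ge\bE[v(Y/4)u(X);D]. \]
Both bounds are of order $\bE[(1+X)\kappa(Y);D]$. If B1 holds and B2 fails, this tends to infinity with $a$.

In either case the Paley--Zygmund inequality gives $\bP^*(\mathcal N\ge I(0)/2)\ge c$ for all large $a$. So with positive probability $Y_j>2S_{j-1}$ for infinitely many $j$ on that side. For these $j$ we have $\xi_je^{-S_j}\ge e^{S_{j-1}}\to\infty$. The event that the supremum is infinite is invariant under finite permutations of the i.i.d. blocks, taken together with their variables $\xi_j$. By the Hewitt--Savage law it has probability one.
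\end{proof}

\section{Trees with stem}

Given the environment and independent size-biased variables $\xi_i$, consider a stem with one individual in each generation. The stem individual of generation $i$ has $\xi_i-1$ siblings. They found an ordinary branching process $(A_{i,j})_{j\ge i}$ with $A_{i,i}=\xi_i-1$, the \emph{side branch} born in generation $i$. Side branches are independent given the environment. Put
\[ \tZ_{a,j}=1+\sum_{a<i\le j}A_{i,j},\qquad \tZ_j=\tZ_{0,j}. \]
Let $\mathcal F_j$ be generated by $\Pi_j$ and the side branches up to generation $j$. We keep the symbols $\bP$ and $\bar\bP_n$ for the measures extended in this way.

Given $\Pi$, the process $\tZ$ is a Markov chain which moves from $z$ to $y$ in step $j$ with probability $yQ_j^{*z}(y)/(zm(Q_j))$. As in \cite{lpp} this has two consequences. First, for $F\ge0$,
\[ \mathbb E[F(\Pi_n,Z_0,\ldots,Z_n);Z_n>0]=\gamma^n\,\bE[F(\Pi_n,\tZ_0,\ldots,\tZ_n)/\tZ_n]. \]
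So the process conditioned on $Z_n>0$ is the process $\tZ$ under
\[ d\bP_n=\frac{d\bP}{p_n\tZ_n},\qquad p_n=\bE[1/\tZ_n]. \]
We work with $\bP_n$ from now on and write $\Theta_j=\tZ_je^{-R_j}$. Second,
\begin{equation}\label{super}
(e^{S_j}/\tZ_{a,j})_{j\ge a}\ \text{ is a supermartingale, given the environment.}
\end{equation}
In particular $p_n\le\bar p_n$. Since $\tZ_n\ge\tZ_{j,n}$, and $\tZ_{j,n}$ is independent of $\mathcal F_j$, the sequence $p_n$ decreases and
\begin{equation}\label{density}
\bP_n\le\frac{p_{n-j}}{p_n}\,\bP\quad\text{on }\mathcal F_j .
\end{equation}
In the same way $\bar\bP_n\le(\bar p_{n-j}/\bar p_n)\bP$ on $\mathcal F_j$.

Now fix a time $N$ and write $\tau=\tau_N$. Let $T_k^-$ be the beginning of the last $k$ descending blocks of $\Pi_N$, and $T_k^+$ the end of its first $k$ ascending blocks. The quantities
\[ V^{(k)}=\tZ_{T_k^-,\tau},\qquad W^{(k)}=\tZ_{T_k^-,T_k^+}\exp(S_\tau-S_{T_k^+}) \]
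depend only on the $(k,k)$-window and the side branches born in it. With the metric $d(x,y)=|e^{-x}-e^{-y}|$ on $[0,\infty]$ and a fixed $\varepsilon>0$ define
\begin{align*}
E_k^-&=\{\tZ_\tau\ne V^{(k)}\},\\
E_k^+&=\big\{d\big(\tZ_{T_k^-,j}e^{S_\tau-S_j},W^{(k)}\big)>\varepsilon\text{ for some }j\in[T_k^+,N]\big\}.
\end{align*}
These events include the existence of the blocks involved. We use the same notation under $\bP^*$, with $\tau=0$, $N=\infty$ and $\tZ_j=1+\sum_{-\infty<i\le j}A_{i,j}$. There $V^{(k)}$ increases to $V=\tZ_0\le\infty$.

\begin{lemma}\label{limit}
If B1 fails, then $V=\infty$ $\bP^*$-a.s. If B1 holds, then $\bP^*$-a.s. $V<\infty$, the limit $W=\lim_j\tZ_je^{-S_j}$ exists in $(0,\infty]$, and $W^{(k)}\to W$. Moreover $\bP^*(E_k^\pm)\to0$ as $k\to\infty$. In this case $W<\infty$ a.s. if B2 holds, and $W=\infty$ a.s. otherwise.
\end{lemma}

\begin{proof}
Stop the supermartingale \eqref{super} at the first $j\in(T_k^-,0]$ with $\xi_je^{-S_j}>M$. Since the population at that time is at least $\xi_j$,
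\[ \bE^*[1/V^{(k)}]\le1/M+\bP^*(\text{there is no such }j). \]
If B1 fails, let $k\to\infty$ and then $M\to\infty$. Lemma \ref{series} gives $V=\infty$.

Assume B1. For $j\ge0$ we have $\bE^*[\tZ_je^{-S_j}\mid(\omega_i)_i]\le1+\sum_{i\le j}\xi_ie^{-S_i}<\infty$. So $V<\infty$, and for all large $k$ we have $\tZ_{T_k^-,j}=\tZ_j$ for every $j\ge0$. By \eqref{super} the limit $W$ exists in $(0,\infty]$. The claims on $W^{(k)}$ and $E_k^\pm$ follow. Under B2, Fatou's lemma gives $W<\infty$. Otherwise $W=\infty$, by Lemma \ref{series} and $\tZ_j\ge\xi_j$.
\end{proof}

The pairs $(V_j,W_j)$ of Theorem \ref{joint} are independent copies of $(V,W)$. The next two lemmas show that under B1 only a bounded window matters.

\begin{lemma}\label{far}
Assume B1, and let $N=N(n)\le n$. Then $\lim_k\limsup_n\bar\bP_n(E_k^\pm)=0$.
\end{lemma}

\begin{proof}
Deleting a window of $\Pi_N$ from $\Pi_n$ does not increase the height of the endpoint above the minimum. Let $B$ be an event determined by a window $b$ of $\Pi_N$ and by the side branches born in it, followed up to its end. By \eqref{window} and Lemma \ref{estimates}(i),
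\[ \bar\bP_n(B,\ |b|\le(1-\delta)n)\le\bE^*\big[\bar p_{n-|b|}/\bar p_n;\,B,\ |b|\le(1-\delta)n\big]\le C_\delta\bP^*(B). \]
Split $E_k^-$ according to the nearest descending block beyond the $k$-th from which a side branch survives until $\tau$. Split $E_k^+$ according to the first ascending block in which the deviation exceeds $\varepsilon$. This gives disjoint events of the above kind. Summing over them,
\begin{equation}\label{sum}
\bar\bP_n(E_k^\pm,\text{ the window involved has length}\le(1-\delta)n)\le C_\delta\bP^*(E_k^\pm).
\end{equation}
For $N\le n/2$ the claim now follows from Lemma \ref{limit}.

Let $N>n/2$ and $m=\lfloor n/2\rfloor$. Let $T$ and $E$ denote $T_k^-$ and $E_k^-$ for the time $m$ in place of $N$. Suppose that $T\ge\delta n$ and that $E$ does not occur. Then the side branches born up to the ladder epoch $T$ are extinct at time $\tau_m\le\tau_N$. So the window involved in \eqref{sum} begins at or after $T$, and its length is at most $(1-\delta)n$.

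On $\mathcal F_m$ we have $\bar\bP_n\le C\bP$. By \eqref{window}, under $\bP$ the time $T$ exists with probability tending to one and $\tau_m-T$ is tight. Hence
\[ \limsup_n\bar\bP_n(E_k^\pm)\le C\limsup_n\bP(\tau_m\le2\delta n)+C_{1/2}\bP^*(E_k^-)+C_\delta\bP^*(E_k^\pm). \]
Let $k\to\infty$ and then $\delta\to0$, using Lemma \ref{estimates}(ii).
\end{proof}

\begin{lemma}\label{compare}
Assume B1. Then $p_n\asymp\bar p_n$, and $\bP_n\le C\bar\bP_n$ on $\sigma(\Pi,\mathcal F_{\tau_n})$. If $n-N\to\infty$, then $\lim_k\limsup_n\bP_n(E_k^\pm)=0$.
\end{lemma}

\begin{proof}
We have $\bar\bP_n(\tau_n=n)=s_n/\bar p_n\ge c$. Take $N=n$ and choose $k$ with $\limsup_n\bar\bP_n(E_k^-)\le c/2$. By Lemma \ref{estimates}(iii), $V^{(k)}$ is tight under $\bar\bP_n$. So there is a $K$ with $\bar\bP_n(\tau_n=n,\tZ_n\le K)\ge c/4$ for large $n$, and then $p_n\ge c\bar p_n/(4K)$.

The second claim follows from $\bE[1/\tZ_n\mid\Pi,\mathcal F_{\tau_n}]\le e^{-R_n}$, a consequence of \eqref{super}. It gives $\bP_n(E_k^\pm)\le C\bar\bP_n(E_k^\pm)+C\bar\bP_n(\tau_n<N)$. Now apply Lemmas \ref{far} and \ref{estimates}(iii).
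\end{proof}

\section{Inserting words into the environment}

Nothing beyond Assumption A is used in this section. For a word $w$ and $0\le x\le1$ let $g_w(x)$ be the expectation of $1-(1-x)^{Z_{|w|}}$ in the environment $w$. This function is concave and increasing, with $g_w(0)=0$, $g_w'(0)=e^{S(w)}$ and $g_{ww'}=g_w\circ g_{w'}$. Put
\[ \rho(w)=g_w(1),\qquad U(w)=e^{-S(w)}\rho(w)\le1 . \]
Let $\rho_j(w)$ be the value of $\rho$ on $w$ with its first $j$ letters removed. The survival probability $\rho(w)$ is at most $\exp(\min_jS_j)$. Also $U(\Pi_n)=\bE[1/\tZ_n\mid\Pi]$, so under $\bP_n$ the word $\Pi_n$ has the density $U/p_n$ with respect to $\bP$.

\begin{lemma}\label{deviations}
Let $m=m(n)\le n$ tend to infinity, and let $B_n$ be events depending on the last $m$ letters of $\Pi_n$. If $\bP(B_n)\le Ce^{-cm}$, then $\bP_n(B_n)\to0$.
\end{lemma}

\begin{proof}
The function $\phi_j(x)=\bE[e^{-S_j}g_{\Pi_j}(x)]/x$ decreases in $x$, and $\phi_j(1)=p_j$. Integrating out the first $j$ letters gives
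\begin{equation}\label{split}
p_{j+k}=\bE[\phi_j(\rho(\Pi_k))U(\Pi_k)]\ge p_jp_k .
\end{equation}

Fix $0<\beta<\frac12$. Then $\bE[e^{-\beta X}]>1$ and $\bE[Xe^{-\beta X}]<0$. Choose $K$ such that both inequalities remain true when the expectations are restricted to $\{\xi\le K\}$. Under $\bP'$ let the pairs $(Q_i,\xi_i)$ be i.i.d. with density proportional to $e^{-\beta X}1_{\{\xi\le K\}}$. For the first $k$ pairs we have $d\bP'/d\bP\le e^{-\beta S_k}$. The number $\eta=-\bE'[X]$ lies in $(0,\bE[X^-e^{X^-/2}]]$.

By Jensen's inequality, under $\bP'$ the conditional mean of $1/\tZ_k$ given these pairs is at least $(1+K\sum_{i=1}^ke^{S_k-S_i})^{-1}$. The sum is tight under $\bP'$, by time reversal. So for large $k$
\[ \bE[U(\Pi_k);S_k\le-\eta k/2]\ge\bE'\big[e^{\beta S_k}/\tZ_k;\,-2\eta k\le S_k\le-\eta k/2\big]\ge c_\beta e^{-2\beta\eta k}. \]
As $\beta$ is arbitrary, $\log p_k=o(k)$.

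Next take $k=2\eta^{-1}\log(1/x)+O(1)$, large enough that $S_k\le-\eta k/2$ implies $\rho(\Pi_k)\le x$. Then \eqref{split} gives $p_j\ge p_{j+k}\ge c'_\beta x^{4\beta}\phi_j(x)$. So for every $0<\varepsilon<1$ there is a $C_\varepsilon$ with
\[ \phi_j(x)\le C_\varepsilon x^{-\varepsilon}p_j\qquad(j\ge0,\ 0<x\le1). \]

Finally $U\rho^{-\varepsilon}=U^{1-\varepsilon}e^{-\varepsilon S}\le e^{-\varepsilon S}$. Regarding $B_n$ as a set of words of length $m$, we get from H\"older's inequality and \eqref{split}
\[ \bP_n(B_n)\le C_\varepsilon\frac{p_{n-m}}{p_n}\bE[e^{-\varepsilon S_m};\Pi_m\in B_n]\le\frac{C_\varepsilon}{p_m}\gamma^{-\varepsilon m}\bP(B_n)^{1-\varepsilon}. \]
For small $\varepsilon$ this tends to zero.
\end{proof}

Combined with Hoeffding's inequality, the lemma yields a law of large numbers. The average of a bounded function of $\ell$ consecutive letters, taken over the positions among the last $m$ letters of $\Pi_n$, converges in $\bP_n$-probability to its $\bP$-expectation.

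\begin{lemma}\label{small}
We have $p_{n-1}/p_n\to1$. If $n-N\to\infty$, then $\max_{j\le N}\rho_j(\Pi_n)\to0$ in $\bP_n$-probability.
\end{lemma}

\begin{proof}
Fix $M>0$ and choose $\ell$ with $\bP(S_\ell\le-M)>0$. Take independently a word $\Pi^\circ$ of length $n-\ell$ from $\bP_{n-\ell}$, a word $b$ of length $\ell$ from $\bP(\,\cdot\mid S_\ell\le-M)$, and a uniform position $I\in\{N,\ldots,n-\ell\}$. Insert $b$ into $\Pi^\circ$ after the $I$-th letter and call the result $\Pi'$. Let $D=U(\Pi')/U(\Pi^\circ)$, and write $\mathrm E$ for the expectation in this construction.

Let $\chi$ be the proportion of $i\in\{N,\ldots,n-\ell\}$ with $S_{i+\ell}-S_i\le-M$, divided by $\bP(S_\ell\le-M)$. Had $\Pi^\circ$ been drawn from $\bP$, the word $\Pi'$ would have the density $\chi$. Hence for bounded $F$
\begin{equation}\label{mass}
p_{n-\ell}\,\mathrm E[F(\Pi')D]=p_n\,\bE_n[F(\Pi_n)\chi].
\end{equation}
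By the law of large numbers above, $\bE_n|\chi-1|\to0$.

Let $x=\rho_I(\Pi^\circ)$. For each fixed $k$, with probability tending to one, $x\le\exp(\min_{i\le k}(S_{I+i}-S_I))$. By the same law of large numbers this bound converges in distribution to $\exp(\min_{i\le k}S_i)$ under $\bP$. As $\inf_iS_i=-\infty$ $\bP$-a.s., $x\to0$ in probability. Since $g_b(x)\le x$, concavity gives
\[ D\ge\frac{g_b(x)}{xe^{S(b)}}\to1\quad\text{in probability.} \]
But \eqref{mass} with $F=1$ gives $\mathrm E[D]=(1+o(1))p_n/p_{n-\ell}\le1+o(1)$. Therefore $\mathrm E|D-1|\to0$ and $p_n/p_{n-\ell}\to1$. The first claim follows, because $p_n$ is monotone.

For $j\le N$ we have $\rho_j(\Pi')\le\rho_j(\Pi^\circ)\le1$. Using concavity again,
\[ \rho_j(\Pi')\le\frac{\rho_j(\Pi')}{\rho_j(\Pi^\circ)}\le\frac{\rho(\Pi')}{\rho(\Pi^\circ)}=De^{S(b)}\le De^{-M}. \]
Now \eqref{mass} with $F=\max_{j\le N}\rho_j$ gives $\limsup_n\bE_n[F]\le e^{-M}$, and $M$ is arbitrary.
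\end{proof}

We now insert windows at the minima. Fix admissible times and integers $k,k'\ge0$. Call $(Q_{n_{i-1}+1},\ldots,Q_{n_i})$, $1\le i\le r$, the $i$-th \emph{piece} of $\Pi_n$. A measure $\hat\bP_n$ is defined by the following three steps.

\begin{enumerate}
\item Draw independent words $b_1,\ldots,b_r$ from $\lambda_{k,k'}$, and let $\ell$ be their total length. If $|b_i|>n_i-n_{i-1}$ for some $i$, the construction is abandoned.
\item Draw $(\Pi^\circ,\tZ^\circ)$ from $\bP_{n-\ell}$. Cut the first $n_r-\ell$ letters of $\Pi^\circ$ into pieces of lengths $n_i-n_{i-1}-|b_i|$, and insert $b_i$ at the first minimum of the $i$-th of them. This gives a word $\Pi_n$ whose $i$-th piece has the $(k,k')$-window $b_i$.
\item In each inserted generation start a side branch, independently of everything else given $\Pi_n$. Call its members \emph{new}. All other individuals, including the stem, are \emph{old}, and they are coupled to $\tZ^\circ$ as follows. Realize $\tZ^\circ$ through the recursion
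\[ \tZ^\circ_j=\xi_j+\xi_{j,1}+\cdots+\xi_{j,\tZ^\circ_{j-1}-1}, \]
where, before the weighting by $1/\tZ^\circ_{n-\ell}$, the $\xi_{j,i}$ are independent offspring numbers. In the generations inherited from $\Pi^\circ$ the number of old individuals obeys the same recursion with the same variables. In the inserted generations the old individuals off the stem use fresh offspring numbers. Let $\tZ$ count the old and the new individuals together.
\end{enumerate}

Let $G$ be the event that the construction is not abandoned, that no $b_i$ has more old individuals at its end than at its beginning, and that no new individual is alive in generation $n$. The recursion is monotone. So on $G$ the number of old individuals is at most the value of $\tZ^\circ$ in the corresponding generation. In particular $\tZ_n\le\tZ^\circ_{n-\ell}$ on $G$. Put
\[ \varepsilon_{k,k'}=\int(1\wedge e^{S(b)})\,\lambda_{k,k'}(db), \]
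and note that $\varepsilon_{k,k'}\to0$ as $k\to\infty$ for fixed $k'$.

\begin{lemma}\label{coupling}
Let $B$ be any event concerning $\Pi_n$, $\tZ$ and the side branches born in the $(k,k')$-windows of the pieces. Then $|\bP_n(B)-\hat\bP_n(B)|\le\hat\bP_n(G^c)$, and $\limsup_n\hat\bP_n(G^c)\le r\varepsilon_{k,k'}$.
\end{lemma}

\begin{proof}
Suppose that in step 2 we used $\bP$ instead of $\bP_{n-\ell}$. By \eqref{window} the outcome would then have the law $\bP$, restricted to the event that all $r$ windows exist. The weight actually attached to an outcome is $1/(p_{n-\ell}\tZ^\circ_{n-\ell})$, and on $G$ it is at most $1/(p_n\tZ_n)$. Hence $\hat\bP_n(B\cap G)\le\bP_n(B)$. Applying this to $B$ and to its complement gives the first claim.

For the second, fix $b_1,\ldots,b_r$. For large $n$ the construction is not abandoned. By Markov's inequality, the number of old individuals increases across $b_i$ with probability at most $e^{S(b_i)}$.

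Suppose that all $S(b_i)\le0$, so that $g_{b_i}(x)\le x$. Then a new individual at the end of $b_i$ has descendants in generation $n$ with conditional probability at most $\max_{j\le n_r-\ell}\rho_j(\Pi^\circ)$. This tends to zero in probability by Lemma \ref{small}. The number of individuals at the end of $b_i$ which belong to side branches born in $b_i$ has a law not depending on $n$. So the conditional probability of $G^c$ has upper limit at most $1\wedge\sum_ie^{S(b_i)}$. This bound is trivial if some $S(b_i)>0$. Integrate over the $b_i$ and use Fatou's lemma.
\end{proof}

Let $\mathcal W_i$ denote the $(k,k)$-window of the $i$-th piece, together with the side branches born in it, followed up to its end.

\begin{lemma}\label{independence}
Fix $k\ge1$. The windows $\mathcal W_1,\ldots,\mathcal W_r$ exist with $\bP_n$-probability tending to one. For bounded measurable $f$ and measurable $|\psi_n|\le1$,
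\[ \bE_n\big[\psi_n(\Sigma_n)\big(f(\mathcal W_1,\ldots,\mathcal W_r)-\bar f\,\big)\big]\to0, \]
where $\bar f$ is the expectation of $f$ for $r$ independent copies of the corresponding object under $\bP^*$.
\end{lemma}

\begin{proof}
Let $J\ge1$, and use $\hat\bP_n$ with $(K,Jk)$-windows, $K\ge Jk$. Let $\mathcal T$ record, for each $b_i$, the total length and the total increment of its descending part and of its ascending part. Under $\hat\bP_n$ the vector $\Sigma_n$ is a function of $(\Pi^\circ,\mathcal T)$. Given $\mathcal T$, the word $\Pi^\circ$ is independent of $(\mathcal W_i)_i$. So the $\hat\bP_n$-expectation of our expression is bounded in absolute value by $\|\mathrm E[f\mid\mathcal T]-\bar f\|_1+o(1)$.

Let $f_1$ be the conditional expectation of $f$ given the blocks. It depends on the $k$ innermost blocks on both sides of each $b_i$. Let $f_2,\ldots,f_J$ be the same function of the subsequent groups of $k$ blocks. These $J$ variables are i.i.d. with mean $\bar f$, and $\mathcal T$ is invariant under permutations of the groups. Hence
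\[ \mathrm E[f\mid\mathcal T]=\mathrm E[(f_1+\cdots+f_J)/J\mid\mathcal T], \]
which differs from $\bar f$ by at most $\|f\|_\infty J^{-1/2}$ in $L^1$. Apply Lemma \ref{coupling}, and let $K\to\infty$ and then $J\to\infty$. The same passage to the limit gives the existence of the windows.
\end{proof}

\section{Proof of Theorems 1.1 to 1.3}

\begin{proof}[Proof of Theorem \ref{joint}]
Let $\sigma_j\in[n_{j-1},n_j]$ be the first minimum of the $j$-th piece. Lemma \ref{independence} holds for every $k$, so the distances of $\sigma_j$ from $n_{j-1}$ and $n_j$ tend to infinity in $\bP_n$-probability. In particular $\tau_{n_i}=\sigma_{\mu_n(i)}$ with probability tending to one.

Fix $k$. By the same lemma, applied to the single time $n_i$, the $(k,k)$-window of $\Pi_{n_i}$ exists with probability tending to one and has tight length. So with probability tending to one it lies inside the piece number $\mu_n(i)$. By uniqueness of the factorization it is then the $(k,k)$-window of this piece.

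Let $(V_j^{(k)},W_j^{(k)})$ be the pair $(V^{(k)},W^{(k)})$ computed from $\mathcal W_j$. Apply Lemma \ref{compare} with $N=n_i$. Outside an event whose probability tends to zero as first $n\to\infty$ and then $k\to\infty$, we have
\[ \tZ_{\tau_{n_i}}=V^{(k)}_{\mu_n(i)},\qquad d\big(\Theta_j,W^{(k)}_{\mu_n(i)}\big)\le\varepsilon\quad\text{for }T_k^+\le j\le n_i . \]
The pattern $\mu_n$ is a function of $\Sigma_n$ and takes finitely many values. For each value, Lemma \ref{independence} allows us to replace the pairs $(V_j^{(k)},W_j^{(k)})$ by independent copies of their version under $\bP^*$, independent of $\Sigma_n$. By Lemma \ref{limit} these converge to $(V,W)$ as $k\to\infty$. Since $\varphi$ is uniformly continuous and $\varepsilon$ is arbitrary, the first statement follows.

The dichotomy for $W$ is part of Lemma \ref{limit}. The last statement follows from the display above, because $T_k^+-\tau_N$ is tight and, under B2, so is $\Theta_N$.
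\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
If B1 holds, all claims follow from Theorem \ref{joint} with $r=1$. So let B1 fail, in which case B2 fails too. We have $\tZ_{\tau_N}\ge V^{(k)}$. By Lemma \ref{independence} the law of $V^{(k)}$ under $\bP_n$ converges to its law under $\bP^*$, and there $V^{(k)}\to\infty$ by Lemma \ref{limit}. This proves (i).

It remains to show $\bP_n(c^{-1}\le\Theta_N\le c)\to0$. We do this in three steps.

\emph{Step 1.} For fixed $\ell$,
\begin{equation}\label{shift}
\bP_n(\Theta_N\le c)-\bP_{n-\ell}(\Theta_{N-\ell}\le c)\to0 .
\end{equation}
Indeed, $\tZ_n\ge\tZ_{\ell,n}$. So under $\bP_n$ the law of $(Q_{\ell+1},\ldots,Q_n)$ together with $(\tZ_{\ell,j})_j$ is at most $(p_{n-\ell}/p_n)\bP_{n-\ell}$. By Lemma \ref{small} it is close to $\bP_{n-\ell}$ in total variation.

Since $\inf_jS_j=-\infty$ $\bP$-a.s., the event $\{\tZ_m=\tZ_{\ell,m},\ \tau_m\ge\ell\}$ has $\bP$-probability close to one for large $m$. By \eqref{density} and Lemma \ref{small} the same is true under $\bP_n$ as $n\to\infty$. On this event the deletion of the first $\ell$ generations does not change $\Theta_N$, once $N\ge m$.

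\emph{Step 2.} Let $\Upsilon$ be $e^{-R_N}$ times the number of descendants in generation $N$ of one ordinary individual of generation $\tau_N$. Let $\theta=\bE[1\wedge\Upsilon\mid\Pi]$. We claim that for every $\delta>0$
\begin{equation}\label{theta}
\bP_n(\Theta_N\le c,\ \theta>\delta)\to0 .
\end{equation}
Use $\hat\bP_n$ with $r=1$, $n_1=N$ and $(k,0)$-windows. There are $V^{(k)}-1$ new individuals at time $\tau_N$. Given the environment, they contribute independent copies of $\Upsilon$ to $\Theta_N$. Also $\bE[e^{-\Upsilon}\mid\Pi]\le1-\theta/2$. By Lemma \ref{coupling} the upper limit in \eqref{theta} is therefore at most
\[ \bE^*\big[1\wedge e^c(1-\delta/2)^{V^{(k)}-1}\big]+\varepsilon_{k,0}, \]
which tends to zero as $k\to\infty$.

\emph{Step 3.} Now use $\hat\bP_n$ with $r=1$, $n_1=N$ and $(k,k')$-windows. Let $H$ be the total height of the $k'$ inserted ascending blocks, and $z$ the number of new individuals at the end of the window. Let $\Theta^\circ,\theta^\circ,\Upsilon^\circ$ refer to $(\Pi^\circ,\tZ^\circ)$ at time $N-\ell$. The insertion raises the reflected walk at this time by $H$. So on $G$
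\[ \Theta_N\le e^{-H}(\Theta^\circ+\Upsilon_1+\cdots+\Upsilon_z), \]
where the $\Upsilon_i$ are conditionally independent copies of $\Upsilon^\circ$.

The conditional probability of $\Upsilon_1+\cdots+\Upsilon_z>1$ is at most $z\theta^\circ$, and $z$ is tight. Apply \eqref{theta} with $(n-\ell,N-\ell)$ for each fixed $\ell$. This gives
\[ \hat\bP_n(\Theta^\circ\le c,\ \Upsilon_1+\cdots+\Upsilon_z>1)\to0 . \]
By \eqref{shift}, $\hat\bP_n(\Theta^\circ\le c)=\bP_n(\Theta_N\le c)+o(1)$. With Lemma \ref{coupling} we arrive at
\[ \bP_n(\Theta_N<c^{-1})\ge\bP_n(\Theta_N\le c)-\lambda_{k,k'}\big(e^H\le c(c+1)\big)-2\varepsilon_{k,k'}-o(1). \]
Choose first $k'$ and then $k$ large. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We begin with the walk. Take $N=n$, write $T=T_k^-$, and let $w=(Q_{T+1},\ldots,Q_n)$. By Lemmas \ref{estimates}(iii) and \ref{compare}, $T$ exists with $\bP_n$-probability tending to one. On this event consider the measure $d\bP/(p_n\tZ_{T,n})$. It dominates $\bP_n$, and by \eqref{super} the excess mass is at most
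\[ p_n^{-1}\bE[1/\tZ_{T,n};E_k^-]\le C\bar\bP_n(E_k^-), \]
which is small for large $k$ by Lemma \ref{far}. On $\sigma(\Pi)$ this measure is at most $C\bar\bP_n$, so under it $w$ has tight length and tight increments. Given $w$, the word $\Pi_T$ has the law $\bP(\,\cdot\mid\tau_{n-|w|}=n-|w|)$. Hence \eqref{doney} implies that $(S_{nt}/a_n)_t$ converges in distribution to $L^*$ under $\bP_n$.

For $t<1$ we have $\bP(\,\cdot\mid\tau_n=n)\le C_t\bP$ on $\mathcal F_{nt}$, by Lemma \ref{estimates}(i). So on $[0,t]$ the law of $L^*$ is absolutely continuous with respect to that of the stable process. In particular $L^*$ has no fixed jumps, and its infima over the intervals $[t_{i-1},t_i]$, with $t_0=0$, are a.s. distinct. Therefore $\mu_n$ converges to $\mu$, jointly with the walk.

We may add any finite set of times in $(0,1)$ to $t_1,\ldots,t_r$ before applying Theorem \ref{joint}. This gives the joint convergence of $(Z_{\tau_{nt_i}},\Theta_{nt_i})_i$ with the finite-dimensional distributions of the walk. By tightness it gives the joint convergence with the whole path.

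Reflection at the running minimum is continuous on $D[0,1]$. So it remains to show $\max_{j\le n}|\log\tZ_j-R_j|/a_n\to0$ in $\bP_n$-probability. Let $Y^*=\max_{j\le n}Y_j$. For $j\le n$,
\[ \bE[e^{R_j}/\tZ_j]\le1,\qquad \bE[\tZ_j\mid(\omega_i)_i]\le(n+1)e^{R_j+Y^*}. \]
By Markov's inequality,
\[ \max_{j\le n}|\log\tZ_j-R_j|\le Y^*+4\log(n+1) \]
outside an event of $\bP$-probability $O(n^{-2})$. Lemmas \ref{estimates}(i) and \ref{compare} give $\sum_{j<n}p_j\le Cnp_n$, and in particular $1/p_n=O(n)$. So this event is also negligible under $\bP_n$. By \eqref{density},
\[ \bP_n(Y^*>\varepsilon a_n)\le\bP(Y>\varepsilon a_n)\sum_{j=1}^n\frac{p_{n-j}}{p_n}\le Cn\,\bP(Y>\varepsilon a_n). \]
In a stable domain of attraction with $\alpha>1$ the sequence $n\,\bE[\min(|X|/a_n,X^2/a_n^2)]$ is bounded \cite[XVII.5]{fe}. Hence $n\le Ca_n\kappa(a_n)$. Condition B1 gives $y\kappa(y)\bP(Y>y)\to0$ as $y\to\infty$, so the last bound tends to zero. Since $\log n=o(a_n)$, the proof is complete.
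\end{proof}

\begin{thebibliography}{99}

\bibitem{af01} V.I. Afanasyev. Limit theorems for intermediately subcritical and strongly subcritical branching processes in a random environment. \emph{Discrete Math. Appl.} \textbf{11} (2001), 105--131.

\bibitem{af20} V.I. Afanasyev. A critical branching process with immigration in random environment. arXiv:2003.06590.

\bibitem{abkv} V.I. Afanasyev, Ch. B\"oinghoff, G. Kersting and V.A. Vatutin. Conditional limit theorems for intermediately subcritical branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{50} (2014), 602--627. arXiv:1108.2127.

\bibitem{bd} J. Bertoin and R.A. Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} \textbf{22} (1994), 2152--2167.

\bibitem{bk} Ch. B\"oinghoff and G. Kersting. Simulations and a conditional limit theorem for intermediately subcritical branching processes in random environment. arXiv:1209.1274.

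\bibitem{ch} X. Chen. A necessary and sufficient condition for the non-trivial limit of the derivative martingale in a branching random walk. arXiv:1402.5864.

\bibitem{do} R.A. Doney. Conditional limit theorems for asymptotically stable random walks. \emph{Z. Wahrsch. verw. Gebiete} \textbf{70} (1985), 351--360.

\bibitem{dy} E.E. Dyakonova. Intermediately subcritical branching process in random environment: the initial stage of the evolution. arXiv:2110.01836.

\bibitem{er} K.B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} \textbf{185} (1973), 371--381.

\bibitem{fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York, 1971.

\bibitem{ke} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} \textbf{4} (1963), 960--969.

\bibitem{ko} J.F.C. Kingman and S. Orey. Ratio limit theorems for Markov chains. \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 907--910.

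\bibitem{lpp} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} \textbf{23} (1995), 1125--1138.

\bibitem{ta} H. Tanaka. Time reversal of random walks in one-dimension. \emph{Tokyo J. Math.} \textbf{12} (1989), 159--174.

\end{thebibliography}

\end{document}
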